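\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[The expansion formula for unpunctured surfaces]
{On the expansion formula for cluster algebras from unpunctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schiffler and Thomas expressed each cluster variable of an unpunctured
surface, with boundary coefficients, as a sum over paths on an arbitrary
triangulation. We prove their formula by a single induction on flips.
An involution shows that the path sums from one marked point of the
universal cover satisfy three-term linear relations, and the exchange
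relation carries these from one triangulation to the next. The polygon
needs no separate treatment, and neither hyperbolic geometry nor the
Laurent phenomenon is used.
\end{abstract}
\maketitle

\section{Introduction}

A cluster algebra, in the sense of Fomin and Zelevinsky \cite{FZ}, is
generated by \emph{cluster variables}, which are produced from an initial
\emph{cluster} by \emph{mutations}. Each mutation replaces one variable
by a binomial in the others divided by the old variable. In spite of
these divisions, all cluster variables are Laurent polynomials in the
initial ones. One would like to describe the terms of these
\emph{cluster expansions}.

Fomin, Shapiro and Thurston \cite{FST}, building on \cite{FG,GSV},
attached a cluster algebra to a surface with marked points. When there
are no punctures, its cluster variables are indexed by arcs, its clusters
by triangulations, and its mutations by flips. In this case, and with
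coefficients given by the boundary arcs, Schiffler and Thomas
\cite[Theorem 3.2]{ST} showed that the expansion of the variable of an
arc $\gamma$ in the cluster of a triangulation $T$ is a sum over
\emph{$(T,\gamma)$-paths}. We give a short proof of their theorem in its
full generality, see Theorem \ref{thm main}.

The idea is to fix a marked point $a$ of the universal cover and to
consider the path sums $X_q$ from $a$ to all other marked points $q$ at
once. On each lifted triangle $pqr$ whose side $pr$ separates $a$ from
$q$, they satisfy
\begin{equation}\label{eq intro}
x_{pr}X_q=x_{qr}X_p+x_{pq}X_r .
\end{equation}
We then flip the triangulation and keep the $X_q$ fixed. The relations
\eqref{eq intro} persist, and so does the equality $X_q=x_{aq}$ on the
edges at $a$. Once $\gamma$ belongs to the triangulation, that equality
is the theorem.

The argument should be compared with earlier ones. The proof in \cite{ST}
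has two stages. The formula is first proved for polygons, as in
\cite{S1}, by induction on the number of crossings. It is then carried to
the surface by a homomorphism between two cluster algebras. Identifying
the images of the cluster variables takes a second induction, based on a
case-by-case construction of a quadrilateral around $\gamma$ whose sides
and other diagonal have fewer crossings \cite[Lemmas 4.6 and 4.8]{ST}.
The extensions to other coefficients and to punctures in \cite{S2,MSW}
also go through polygons. Pilaud, Reading and Schroll \cite{PRS} prove a
poset formula in a special case and reach the general case by lifting a
hyperbolic metric, using the realization of cluster variables as lambda
lengths \cite{P,FT}. Berenstein and Retakh \cite{BR} prove a
noncommutative path formula for polygons and pass to surfaces through
algebras generated by all curves. Formulas in terms of matchings and
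matrix products are given in \cite{MS,MW,KY}. Several of these papers
prove more than Theorem \ref{thm main}. For that theorem, however, the
present argument removes both the special case and the transfer. It has
no induction on crossings, it assigns no cluster algebra element or
length to a self-crossing curve, and it works with any sequence of flips.

Several ingredients are borrowed. The lifting of paths in Lemma
\ref{lem lift} follows \cite[Lemma 4.7]{ST}. The involution in Lemma
\ref{lem start} merges the two bijections of \cite{S1} and
\cite[Lemma 4.4]{ST}, applied at the other end of the path; for the link
between path sums and Ptolemy relations in a polygon, see also \cite{CJ}.
Equation \eqref{eq intro} has the form of the linear dependence among
three vectors in a plane, and its invariance under flips is an elementary
counterpart of the invariance of the structures in \cite{P,FG}. Huang
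\cite{H} also proves an expansion formula by induction on flips, but he
compares the matchings attached to successive triangulations, whereas our
paths never leave $T$. None of these results is assumed here.

Section \ref{sect surfaces} recalls the cluster algebra of a surface.
Section \ref{sect expansions} contains the formula, an example and the
application to positivity, and section \ref{sect proof} contains the proof.

\section{Cluster algebras from surfaces}\label{sect surfaces}

Let $S$ be a compact connected oriented surface with non-empty boundary,
and let $M$ be a finite subset of the boundary that meets each boundary
component. We call $(S,M)$ an \emph{unpunctured surface}. The points of
$M$ divide the boundary into \emph{boundary arcs}.

\begin{definition}
An \emph{arc} is a curve with endpoints in $M$ whose interior is embedded
in the interior of $S$, and which is homotopic neither to a point nor to
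a boundary arc. Isotopic arcs are identified.
\end{definition}

All homotopies fix endpoints. We exclude disks with at most three marked
points, which have no arcs. Write $e(\beta,\beta')$ for the least number
of interior intersection points of representatives of $\beta$ and
$\beta'$. A \emph{triangulation} consists of the boundary arcs and a
maximal set of arcs with pairwise intersection number zero; in particular
every arc belongs to one. It divides $S$ into finitely many triangles,
each with three distinct sides. The two triangles adjacent to an arc
$\tau$ form a quadrilateral, and the \emph{flip} at $\tau$ replaces
$\tau$ by the other diagonal $\tau'$.

Fix a triangulation $T$ and indeterminates $x_\tau$, $\tau\in T$. The
cluster algebra $\mathcal{A}(S,M)$ lies in the field
$\mathbb{Q}(x_\tau:\tau\in T)$. The arcs of $T$ give its initial cluster,
the boundary arcs give its coefficients, and its exchange matrix is the
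signed adjacency matrix of $T$, with rows for the boundary arcs included.
It has a non-zero cluster variable $x_\beta$ for each arc $\beta$. We use
only the following two facts, which underlie this indexing; see
\cite[Propositions 3.8 and 4.8, Theorem 7.11]{FST}, and
\cite[section 2]{ST} for the choice of coefficients.

\begin{prop}\label{prop FST}
\textup{(a)} Any two triangulations are connected by a finite sequence of
flips.

\textup{(b)} If a flip replaces $\tau$ by $\tau'$ in a quadrilateral with
consecutive sides $\rho_1,\sigma_1,\rho_2,\sigma_2$, then the
corresponding mutation is
\begin{equation}\label{eq exchange}
x_\tau x_{\tau'}=x_{\rho_1}x_{\rho_2}+x_{\sigma_1}x_{\sigma_2}.
\end{equation}
\end{prop}

\section{Cluster expansions}\label{sect expansions}

\subsection{$(T,\gamma)$-paths}
Let $\gamma$ be an oriented arc, drawn so that it crosses $T$ exactly
$k=\sum_{\tau\in T}e(\gamma,\tau)$ times, and let $c_1,\ldots,c_k$ be the
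crossing points in their order on $\gamma$. A \emph{path on $T$} is a
concatenation $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ of oriented elements
of $T$, called its \emph{steps}. It is \emph{reduced} if no step is the
reverse of the previous one. The step $\alpha_j$ is \emph{odd} or
\emph{even} according to the parity of $j$, and the path according to the
parity of $\ell$. Its \emph{weight} is
\[
x(\alpha)=\prod_{j\text{ odd}}x_{\alpha_j}\prod_{j\text{ even}}x_{\alpha_j}^{-1}.
\]

\begin{definition}[\cite{ST}]
The set $\cP_T(\gamma)$ of \emph{$(T,\gamma)$-paths} consists of the
reduced paths $\alpha$ on $T$ that start and end where $\gamma$ does and
have the following properties.
\begin{itemize}
\item[(T1)] The path $\alpha$ is odd.
\item[(T2)] Each even step crosses $\gamma$.
\item[(T3)] At most $e(\tau,\gamma)$ even steps run along any given
$\tau\in T$.
\item[(T4)] There are indices $i_2<i_4<\cdots<i_{\ell-1}$ such that
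$c_{i_j}$ lies on $\alpha_j$.
\item[(T5)] These indices can be chosen so that $\alpha$ and $\gamma$ are
homotopic between any two of the following points: the start,
$c_{i_2},\ldots,c_{i_{\ell-1}}$, and the end.
\end{itemize}
\end{definition}

In (T5), the point $c_{i_j}$ is understood as a point of the $j$-th step
of $\alpha$. Observe that (T4) implies (T2) and (T3).

\subsection{Expansion formula}

\begin{thm}[Schiffler--Thomas]\label{thm main}
For every unpunctured surface $(S,M)$, every triangulation $T$ and every
arc $\gamma$,
\[
x_\gamma=\sum_{\alpha\in\cP_T(\gamma)}x(\alpha).
\]
\end{thm}

\begin{example}\label{ex annulus}
Take an annulus with one marked point on each boundary component. Its
universal cover is a strip, whose marked points we label by the even
integers on one side and the odd integers on the other. Let $T$ lift to
the edges $\{i,i+1\}$ and the boundary edges $\{i,i+2\}$. Give these the
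variables $x_1$ and $x_3$, respectively, if $i$ is odd, and $x_2$ and
$x_4$ if $i$ is even. Let $\gamma$ lift to the curve from $0$ to $5$,
which crosses the edges $12$, $23$ and $34$. Written as sequences of
vertices, the lifted $(T,\gamma)$-paths are
\[
012345,\quad 021345,\quad 012435,\quad 0235,\quad 02132435,
\]
and so
\[
x_\gamma=\frac{x_2^3}{x_1^2}+2\,\frac{x_2x_3x_4}{x_1^2}
+\frac{x_3x_4}{x_2}+\frac{x_3^2x_4^2}{x_1^2x_2}.
\]
\end{example}

\subsection{Positivity}
Since $T$ is arbitrary and each $x(\alpha)$ is a Laurent monomial, one
obtains the following consequence, as in \cite{ST}.

\begin{cor}
In any cluster of $\mathcal{A}(S,M)$, every cluster variable expands as a
Laurent polynomial with non-negative integer coefficients.
\end{cor}

\section{Proof of Theorem \ref{thm main}}\label{sect proof}

\subsection{Paths in the universal cover}
Let $\tilde S\to S$ be the universal cover, and call the points above $M$
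\emph{vertices}. Fix a lift $\tilde\gamma$ of $\gamma$, from a vertex $a$
to a vertex $b$.

Any triangulation $U$ lifts to a triangulation $\tilde U$ of $\tilde S$,
whose elements we call \emph{edges}. Since all vertices are on the
boundary, $\tilde S$ retracts onto the dual graph of $\tilde U$, which is
therefore a tree. Thus $\tilde S$ is an increasing union of triangulated
polygons, each obtained from the previous one by attaching a triangle
with one new vertex. In particular, an edge has two distinct endpoints
$p,q$ and is determined by them. We denote it by $pq$, and we write
$x_{pq}=x_{qp}$ for the variable of its image in $S$. This does not
depend on $U$, because homotopic arcs are isotopic. Paths on $\tilde T$
are weighted accordingly.

The boundaries of the polygons for $\tilde T$ define a cyclic order on
the vertices. Cut it at $a$ to get a total order $<$ with least element
$a$. Any two edges of lifted triangulations lie in one such polygon. So,
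if their four endpoints are distinct, they cross an odd number of times
exactly when these endpoints alternate. In particular,
\begin{equation}\label{eq noncrossing}
\text{$\tilde T$ has no two edges $uv$, $u'v'$ with $u<u'<v<v'$.}
\end{equation}
The \emph{shadow} of an edge of $\tilde T$ is the set of vertices that it
separates from $a$. It is $\{w:u<w<v\}$ for an edge $uv$ with $a<u<v$,
and it is empty for an edge at $a$.

\begin{definition}
Let $q\ne a$ be a vertex. A \emph{$q$-path} is a reduced path on
$\tilde T$ starting at $a$, such that the shadows of its successive even
steps contain $q$ and decrease strictly. It may have either parity and
may end anywhere. Let $\cP(q)$ be the set of odd $q$-paths that end at
$q$, and put
\[
X_q=\sum_{\alpha\in\cP(q)}x(\alpha).
\]
\end{definition}

The sum is finite, because only finitely many edges separate $a$ from
$q$, and an element of $\cP(q)$ is determined by its oriented even steps.

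\begin{lem}\label{lem lift}
We have $X_b=\sum_{\alpha\in\cP_T(\gamma)}x(\alpha)$.
\end{lem}

\begin{proof}
Let $e_1,\ldots,e_k$ be the edges of $\tilde T$ crossed by
$\tilde\gamma$, in order. No piece of $\gamma$ in a triangle joins a side
to itself or to an adjacent corner, since pushing an innermost such piece
across that side would lower the number of crossings. So $\tilde\gamma$
follows a simple path in the dual tree, and $a$ and $b$ are opposite
$e_1$ and $e_k$ in its first and last triangles. Hence $e_1,\ldots,e_k$
are exactly the edges separating $a$ from $b$, listed by strictly
decreasing shadow. (If $k=0$, there are no such edges.) Thus $\cP(b)$
consists of the reduced odd paths from $a$ to $b$ whose even steps run
along a subsequence of $e_1,\ldots,e_k$.

A path $\alpha$ on $T$ that starts where $\gamma$ does has a unique lift
starting at $a$. The lift has the same length and weight, and is reduced
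if and only if $\alpha$ is. Two curves in $S$ are homotopic if and only
if their lifts from a common point have a common end. Therefore (T4) and
(T5) say precisely that the lift of $\alpha$ ends at $b$ and that its
even steps run along $e_{i_2},e_{i_4},\ldots$ for some $i_2<i_4<\cdots$.
So lifting is a weight-preserving bijection $\cP_T(\gamma)\to\cP(b)$.
\end{proof}

\subsection{Linear relations}
For a triangle $pqr$ of a lifted triangulation, set
\[
D(p,q,r)=x_{qr}X_p-x_{pr}X_q+x_{pq}X_r .
\]
Call a triangulation $U$ of $(S,M)$ \emph{balanced} if
\begin{itemize}
\item[(B1)] $X_q=x_{aq}$ for every edge $aq$ of $\tilde U$, and
\item[(B2)] $D(p,q,r)=0$ for every triangle of $\tilde U$ whose vertices
$p,q,r$ satisfy $a<p<q<r$.
\end{itemize}
Whatever $U$ is, the $X_q$ are always the sums over paths on $\tilde T$
defined above.

\begin{lem}\label{lem start}
The triangulation $T$ is balanced.
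\end{lem}

\begin{proof}
If $aq$ is an edge, then no shadow contains $q$, by
\eqref{eq noncrossing}. So $\cP(q)$ consists of the single step $aq$,
which gives (B1).

Let $pqr$ be a triangle with $a<p<q<r$. Applying \eqref{eq noncrossing}
to $pq$ and $qr$, we see that, for an edge $uv$ with $u<v$,
\begin{equation}\label{eq shadow}
q\text{ is in the shadow of }uv\iff a<u\le p\ \text{ and }\ r\le v .
\end{equation}
Let $\cW$ be the set of $q$-paths that end at $p$ or at $r$. We describe
its odd elements and its even elements, and then pair them off.

(i) \emph{The odd elements of $\cW$ form the set $\cP(p)\sqcup\cP(r)$.}
By symmetry, it suffices to consider odd paths ending at $p$. An edge
$uv$ with $a<u<p<v$ has $r\le v$, by \eqref{eq noncrossing}, so every
$p$-path is a $q$-path. Conversely, take an odd $q$-path ending at $p$.
Its last even step, if there is one, is not incident to $p$, for
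otherwise the final step would be a loop or would reverse it. By
\eqref{eq shadow}, the shadow of this step contains $p$, and so do the
larger shadows of the earlier even steps.

(ii) \emph{Appending the step to $q$ is a bijection from the even
elements of $\cW$ to $\cP(q)$.} The extended path is reduced, because no
even step of a $q$-path is incident to $q$. Conversely, let $w$ be the
penultimate vertex of a path in $\cP(q)$. It is $a$ or an endpoint of an
even step, so $w\le p$ or $w\ge r$, by \eqref{eq shadow}. Since $wq$ and
$pr$ are edges, \eqref{eq noncrossing} forces $w\in\{p,r\}$.

(iii) For $\alpha\in\cW$, define $\alpha^*$ by \emph{deleting the last
step if it runs along $pr$, and appending a step along $pr$ otherwise.}
Then $\alpha^*\in\cW$. This needs checking only when an even step is
appended. In that case $\alpha$ is odd, so by \eqref{eq shadow} and (i)
the shadow of each earlier even step contains both the shadow of $pr$ and
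one of $p,r$; hence the shadows still decrease strictly. A reduced path
cannot end with two steps along $pr$, so $\alpha^{**}=\alpha$.

This involution changes the parity of a path and exchanges the endpoints
$p$ and $r$. In each pair $\{\alpha,\alpha^*\}$, the weight of the odd
path is $x_{pr}$ times that of the even path, whichever of the two is
longer. Let $E_p$ and $E_r$ be the total weights of the even elements of
$\cW$ ending at $p$ and at $r$. Then (i) and (iii) give
\[
X_r=x_{pr}E_p,\qquad X_p=x_{pr}E_r,
\]
while (ii) gives $X_q=x_{pq}E_p+x_{qr}E_r$. Hence $D(p,q,r)=0$.
\end{proof}

In Example \ref{ex annulus}, take $q=5$ and $\{p,r\}=\{3,4\}$. The odd
elements of $\cW$ are $0123$, $0213$, $0124$, $0234$ and $021324$. Their
partners are $01234$, $02134$, $01243$, $023$ and $0213243$, and
appending $5$ gives the five paths listed there.

\subsection{Flips}

\begin{lem}\label{lem flip}
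If $U$ is balanced and $U'$ is obtained from $U$ by a flip, then $U'$ is
balanced.
\end{lem}

\begin{proof}
The triangulations $\tilde U$ and $\tilde U'$ differ only inside the
lifts of the quadrilateral of the flip. These lifts have disjoint
interiors and their sides belong to both triangulations, so we may check
the new conditions in one lift at a time. Let its vertices be $p<q<r<s$.
Its diagonals cross once, so they are $pr$ and $qs$, and
\eqref{eq exchange} reads
\begin{equation}\label{eq ptolemy}
x_{pr}x_{qs}=x_{pq}x_{rs}+x_{ps}x_{qr}.
\end{equation}

Suppose that $p=a$. With the diagonal $ar$, the only condition inside the
quadrilateral is $X_r=x_{ar}$. With the diagonal $qs$, it is
$D(q,r,s)=0$. These are equivalent, because (B1) for the sides $aq$ and
$as$, together with \eqref{eq ptolemy}, gives
\[
D(q,r,s)=x_{rs}x_{aq}-x_{qs}X_r+x_{qr}x_{as}=x_{qs}(x_{ar}-X_r).
\]

Suppose that $p\ne a$. Comparing the coefficients of $X_p,X_q,X_r,X_s$
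and using \eqref{eq ptolemy}, we find
\begin{align*}
x_{pr}D(p,q,s)&=x_{pq}D(p,r,s)+x_{ps}D(p,q,r),\\
x_{pr}D(q,r,s)&=x_{qr}D(p,r,s)-x_{rs}D(p,q,r).
\end{align*}
So (B2) for the two triangles adjacent to $pr$ implies (B2) for the two
triangles adjacent to $qs$. The converse follows on exchanging $p$ with
$s$ and $q$ with $r$, since this preserves \eqref{eq ptolemy} and $D$ is
symmetric in its first and last arguments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Lemmas \ref{lem start} and \ref{lem flip} and Proposition
\ref{prop FST}(a), every triangulation is balanced. Choose one that
contains $\gamma$. Its lift contains the edge $\tilde\gamma=ab$, so (B1)
and Lemma \ref{lem lift} give
\[
x_\gamma=x_{ab}=X_b=\sum_{\alpha\in\cP_T(\gamma)}x(\alpha).\qedhere
\]
\end{proof}

\end{document}
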